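# Nonlinear Stability and Radiative Instability of Band-Gap Impurity Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full nonlinear dynamics near the localized waves supported by a Kerr impurity in a periodic medium. We prove that band-gap states of arbitrarily large power can be asymptotically stable, in any open gap of any band-gap structure, if the lattice is suitably chosen. We also prove a criterion for an instability that the linear spectrum does not detect, allowing for infinitely many internal modes. It shows that the low-intensity Kronig–Penney states classed as stable by Sukhorukov and Kivshar are unstable, except possibly at countably many intensities.

## 1. Introduction

A defect in a periodic medium can trap a wave in two ways: by total internal reflection (IR) in the semi-infinite gap, or by Bragg reflection (BR) in a finite gap. If the defect is nonlinear, the trapped state can be tuned by its own intensity. Such a state is useful only if it survives small perturbations.

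Sukhorukov and Kivshar [1] reduced the linear stability problem for a point impurity to an explicit Evans function. They found numerically that the BR states of a Kronig–Penney superlattice are stable up to a threshold intensity, beyond which an oscillatory instability of the type known for gap solitons [2] appears. Later studies treated sinusoidal lattices with distributed [3] and point [4] nonlinearities, by linear analysis and simulations.

A BR state, however, is a saddle point of the energy with infinitely many directions of either sign, so *its linear spectrum does not decide its stability*. Asymptotic stability has been proved for a point nonlinearity in a homogeneous medium [5], for small waves in perturbed Lamé and finite-band lattices [6], and for small gap solitons of Dirac equations [7]. In the opposite direction, Cuccagna and Maeda [8] and Kevrekidis, Pelinovsky and Saxena [9] showed that an internal mode of negative energy grows by radiating. The proofs in [8] assume finitely many internal modes and a continuum of positive energy. A BR state of the Kronig–Penney model need satisfy neither assumption.

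In this paper we prove two results on *nonlinear* stability. The first gives asymptotically stable BR states with no restriction on the amplitude or on the number of open gaps. The second gives an explicit instability criterion, which we verify for the example of Ref. [1]. To our knowledge, neither was known. We borrow the use of Kato smoothing [10], the circle criterion of control theory [11], the radiation mechanism of [8, 9], and Grenier's method of high-order approximate solutions [12].

## 2. General analysis

### 2.1 Model equations

We consider the model of Ref. [1],

$$i\psi_t=H\psi-\delta(x)G(|\psi|^2)\psi,\qquad H=-\partial_x^2-\nu(x),\qquad G(I)=\alpha+\beta I, \tag{1}$$

where $\beta\ne0$ and $\nu$ is real, 1-periodic and locally square integrable. We write $(f_1,f_2)=\int f_1f_2\,dx$, and $\|\cdot\|$ is the $L^2$ norm.

The lattice enters through $g(s)=(\delta,(H+s)^{-1}\delta)$ and $\zeta=1/g$. In the frequency $s$, there is an IR gap $(s_0,\infty)$, and there are BR gaps $(a_n,b_n)$ at $-\pi^2n^2+O(1)$ with square-summable lengths. Each $[a_n,b_n]$ contains one Dirichlet eigenvalue $\mu_n$ of the cell $(0,1)$. The theory of Hill's equation [13] gives

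$$\zeta(s)=2\sqrt{s-s_0}\,\prod_{n\ge1}\frac{\sqrt{(s-a_n)(s-b_n)}}{s-\mu_n}. \tag{2}$$

We use three standard properties.

1. The function $\zeta$ preserves the upper half-plane, so $\operatorname{Im}\zeta(s+i\kappa)/\kappa$ decreases with $\kappa>0$. It is imaginary on the bands, and real and increasing in the gaps. It is positive on $(a_n,\mu_n)$ and negative on $(\mu_n,b_n)$.
2. By (2), $\zeta(s)/(2\sqrt s)\to1$ as $|s|\to\infty$ at any fixed positive distance from the BR gaps.
3. The function $\Phi_s=\zeta(s)(H+s)^{-1}\delta$ satisfies $\Phi_s(0)=1$ and $\|\Phi_s\|^2=\operatorname{Im}\zeta/\operatorname{Im}s$.

Equation (1) is locally well posed in $H^1$. It conserves the power $P=\|\psi\|^2$ and the energy $E=(\bar\psi,H\psi)-\alpha|\psi(0)|^2-\beta|\psi(0)|^4/2$. The usual fixed-point proof for $\psi(0,t)$ [14] applies, because its trace estimates follow from $|g(s)|\lesssim|s|^{-1/2}$ for $|\operatorname{Im}s|\ge1$.

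### 2.2 Localized modes

The stationary states are $e^{i\omega t}u$, where $u=u_\omega=A\Phi_\omega$, $I=A^2$ and $\zeta(\omega)=G_0\equiv G(I)$. Their power is $P=I\zeta'(\omega)$. Put

$$K=\beta I,\qquad G_1=G_0+K,\qquad L=H+\omega-G_0\delta,\qquad u_1=\partial_\omega u .$$

Then

$$Lu=0,\qquad (L-2K\delta)u_1=-u,\qquad 2(u,u_1)=P'=I\zeta'^2/K+I\zeta''. \tag{3}$$

For a nearby solution we write $\psi=e^{i\theta(t)}(u_{w(t)}+\xi)$, $r=\xi(0,t)$ and $\vartheta=\dot\theta-w$. With all coefficients taken at the frequency $w$,

$$i\xi_t=L\xi-\delta\,[2K\operatorname{Re}r+N(r)]+\vartheta(u_w+\xi)-i\dot w\,\partial_wu_w, \tag{4}$$

where $N(r)=\beta(2A|r|^2+Ar^2+|r|^2r)$.

### 2.3 Stability properties

The linearized equation is $\xi_t=\mathcal A\xi\equiv-i(L\xi-2K\delta\operatorname{Re}r)$. Its solutions $v_+e^{i\gamma t}+\bar v_-e^{-i\bar\gamma t}$ correspond to null vectors of

$$Z(\gamma)=\begin{pmatrix}\zeta_+-G_1&-K\\-K&\zeta_--G_1\end{pmatrix},\qquad \zeta_\pm=\zeta(\omega\pm\gamma). \tag{5}$$

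Real $\gamma$ is understood as $\gamma-i0$. The determinant $Y=\det Z$ is the Evans function of Ref. [1], and $Y=-\beta P'\gamma^2+O(\gamma^4)$. The normalized function $\hat Y=Y/[(\zeta_+-i)(\zeta_-+i)]$ is continuous for $\operatorname{Im}\gamma\le0$. Nondegenerate linear stability is the following condition.

**(S)** $P'\neq0$, and every zero $\gamma\ne0$ of $\hat Y$ is real and simple, with both $\omega\pm\gamma$ inside gaps.

These zeros are the internal modes. They form a symmetric set $\mathcal Z$, which is usually infinite. Nonlinear stability refers to the $H^1$ distance from the orbit $\{e^{i\theta}u\}$.

### 2.4 Asymptotic stability

Let $\Sigma$ be the spectral measure of $\delta$ for $L$ restricted to $u^\perp$. The rank-one resolvent formula gives

$$m(\gamma)\equiv\int\frac{d\Sigma(\lambda)}{\lambda+\gamma}=\frac1{\zeta(\omega+\gamma)-G_0}-\frac1{\zeta'(\omega)\gamma}. \tag{6}$$

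**Result A.** *Suppose that $m$ is bounded off the real axis, and that either*

*(a) $\sup 2K\operatorname{Re}m<1$, or*

*(b) finitely many gaps are open, (S) holds, and $\mathcal Z$ is empty.*

*If $d=\|\psi(\cdot,0)-u\|_{H^1}$ is small enough, the solution stays within $O(d)$ of the orbit for all $t>0$. Moreover, for some $\omega_+=\omega+O(d)$ and $\psi_+\in L^2$,*

$$\|\psi(t)-e^{i\theta(t)}u_{\omega_+}-e^{-iHt}\psi_+\|\to0,\qquad t\to\infty. \tag{7}$$

*Modulation.* Since $1-2Km(0)=\beta P'/\zeta'^2$, we have $P'\ne0$ in both cases. We can therefore fix $\theta$ and $w$ by $\operatorname{Re}(\xi,u_w)=\operatorname{Im}(\xi,\partial_wu_w)=0$. When these conditions are differentiated in time, the terms linear in $\xi$ cancel by (3), and

$$|\dot w|+|\vartheta|\lesssim|r|^2 .$$

We work on an interval $(0,T)$ on which $\|\xi\|_{H^1}+|w-\omega|\le d_1$, with $d_1$ small.

Write $\xi=\eta+au$ with $\eta\perp u$. The functional $\ell_s\eta=(\delta,(L+s)^{-1}\eta)$ is analytic near $s=0$. Integrating over a small fixed circle, define

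$$y(t)=|\eta(0,t)|+\oint|\ell_s\eta|\,|ds|.$$

We have $(\eta,u_w)=[\zeta(w)-G_0]A(w)\,\ell_{w-\omega}\eta$. Cauchy's formula and the two constraints then give $|a|\lesssim y$ and $|\operatorname{Re}a|\lesssim d_1y$. In particular, $|r|\lesssim y$.

Let $\Pi_\perp$ be the projection on $u^\perp$, and put $B=\theta-\omega t$ and $p=\operatorname{Re}\eta(0,t)$. With $L$ and $K$ now frozen at $\omega$, Eq. (4) becomes

$$i\eta_t=(L+\dot B)\eta+\Pi_\perp(h-\delta F),\qquad F=2Kp+F_1, \tag{8}$$

where $|F_1|\lesssim d_1y$ and $\|h\|\lesssim y^2$.

*Field at the impurity.* The substitution $\eta\to e^{iB}\eta$ removes $\dot B$. The transfer functions from $F$ to $\eta(0)$ and to $\ell_s\eta$ are then $m(\gamma)$ and $[m(s)-m(\gamma)]/(\gamma-s)$, and both are bounded.

The measure $\Sigma$ has a bounded density. By Plancherel's theorem, a free wave $e^{-iLt}\eta_0$ thus contributes $O(\|\eta_0\|)$ to the norm $\|y\|_T$ in $L^2(0,T)$. Duhamel's formula gives

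$$\|y\|_T\lesssim\|p\|_T+d+d_1\|y\|_T+\|y\|_T^2, \tag{9}$$

$$\|p-2K\operatorname{Re}M_Bp\|_T\lesssim d+d_1\|y\|_T+\|y\|_T^2 . \tag{10}$$

Here $M_B=e^{-iB}Me^{iB}$, and $M$ is the causal Fourier multiplier with symbol $m(\tau-i0)$.

The left side of (10) controls $\|p\|_T$. In case (a), this follows on pairing with the real function $p$, because

$$2K\int_0^Tp\operatorname{Re}M_Bp\,dt\le(\sup2K\operatorname{Re}m)\,\|p\|_T^2$$

for every $B$.

In case (b), first let $B=0$. The operator in (10) then has the symbol

$$1-K[m(\gamma)+m(-\gamma)]=\frac{Y}{(\zeta_+-G_0)(\zeta_--G_0)} .$$

This symbol has no zeros for $\operatorname{Im}\gamma\le0$ and tends to 1 at infinity, so there is a bounded causal inverse. Further, $m$ is continuous on the real line and vanishes at infinity, so it is a uniform limit of transforms of integrable kernels $k$. For such a kernel, conjugation by $e^{iB}$ changes the operator by at most $\int|k(t)|\min(2,|t|\sup|\dot B|)\,dt$. Hence $M_B-M$ is small in norm when $d_1$ is small, and the bound persists.

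*Conservation laws.* By (9), (10) and continuity in $T$, we have $\|y\|_T\lesssim d$, and so $\int|\dot w|\,dt\lesssim d^2$. Conservation of $\|\psi\|^2=P(w)+\|\xi\|^2$ gives $\|\xi\|\lesssim d$.

Since $u_w$ is a critical point of $E+wP$, evaluation at $t=0$ shows that $(E+wP)(\psi)-(E+wP)(u_w)=O(d^2)$. This difference is at least $\frac12\|\xi_x\|^2-C\|\xi\|^2$. Thus $\|\xi\|_{H^1}+|w-\omega|\lesssim d$, and we may take $T=\infty$.

Finally, $w$ converges. Also $a\to0$, since $a$ is square integrable and uniformly continuous. As $F\in L^2_t$ and $h\in L^1_tL^2_x$, the dual of the free-wave estimate shows that $e^{iLt}e^{iB}\eta$ converges in $L^2$. The operator $L$ is absolutely continuous on $u^\perp$, and its resolvent differs from that of $H+\omega$ by rank one. The Kato–Birman theorem therefore gives (7). ∎

### 2.5 Radiative instability

Assume (S). We call an internal mode $\Omega\in\mathcal Z$, $\Omega>0$, *nonresonant* if:

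**(N1)** no two elements of $\mathcal Z$ differ by $\Omega$;

**(N2)** $k\Omega\notin\mathcal Z$ for $k\ge2$, and no $\omega+k\Omega$, $k\in\mathbb Z$, is a band edge or a pole of $\zeta$.

Let $(1,\rho)$ be the real null vector of $Z(\Omega)$. Because the zero is simple,

$$\mathcal N=\zeta'(\omega+\Omega)-\rho^2\zeta'(\omega-\Omega)\neq0 .$$

Define the second-harmonic amplitudes $c_\pm$ and the rate $\Gamma$ by

$$Z(2\Omega)\binom{c_+}{c_-}=K\binom{1+2\rho}{\rho^2+2\rho}, \tag{11}$$

$$\Gamma=\frac2{\mathcal N}\Big(|\operatorname{Im}\zeta(\omega-2\Omega)|\,|c_-|^2-|\operatorname{Im}\zeta(\omega+2\Omega)|\,|c_+|^2\Big). \tag{12}$$

**Result B.** *If (S) holds and some nonresonant mode has $\Gamma>0$, the state is orbitally unstable. More precisely, there is $d_0>0$ such that, for every small $d$, some solution starts within $O(d)$ of the orbit and reaches the distance $d_0$ within a time $O(d^{-2})$.*

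The proof has four steps.

*Step 1: a linear estimate.* The projection

$$\mathcal P\xi=\xi-\frac2{P'}\big[u_1\operatorname{Re}(\xi,u)+iu\operatorname{Im}(\xi,u_1)\big]$$

commutes with $\mathcal A$ and removes its generalized kernel. Consider

$$e_t=\mathcal Ae+\mathcal P\big[h+i\delta\,(V(t)e(0,t)+f)\big], \tag{13}$$

with zero initial data, on a time interval of length at most $3/\kappa$. Here $V$ is a real-linear map on $\mathbb C$ with matrix $e^{i\Omega t}V_+(t)+e^{-i\Omega t}V_-(t)$. We claim that there are $c,C>0$ such that $\kappa\le c$ and $|V_\pm|^2+|\dot V_\pm|\le c\kappa$ imply

$$\|e\|_{L^2_tL^2_x}+\|e(0,\cdot)\|_{L^2_t}\le\frac C\kappa\big(\|h\|_{L^2_tL^2_x}+\|f\|_{L^2_t}\big). \tag{14}$$

Take the union of $\mathcal Z$ with the set of all large $\tau$ for which $\omega-|\tau|$ lies in some $[a_n,b_n]$. Let $U$ be a neighbourhood of this union, of small fixed width. The remote gaps shrink and separate. By (N1), we can therefore arrange that $U$ and $U+\Omega$ are a positive distance apart. Put $\sigma(\tau)=\kappa$ on $U$, and $\sigma=1$ elsewhere.

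First let $V=0$. The Laplace transforms $v=(v_+,v_-)$ of $(e,\bar e)$ at $\gamma=\tau-i\kappa$ satisfy, apart from the projection,

$$(H+\omega\pm\gamma)v_\pm-\delta(G_1v_\pm+Kv_\mp)=h_\pm+\delta f_\pm .$$

We show that, uniformly in $\tau$ and small $\kappa$,

$$\sigma^{1/2}|v(0)|+\kappa^{1/2}\|v\|\lesssim\sum_\pm\big(\sigma^{-1/2}|f_\pm|+\kappa^{-1/2}\|h_\pm\|\big). \tag{15}$$

Near $\tau=0$, the projected resolvent is bounded from $H^{-1}$ to $H^1$. Near a point of $\mathcal Z$ it has a simple pole, so its norm is $O(1/\kappa)$. In both cases (15) follows.

Elsewhere, the projection changes $v$ only by a bounded term, and we omit it. Let $H_D$ be $H$ with a Dirichlet condition at $x=0$. Then

$$v_\pm=(H_D+\omega\pm\gamma)^{-1}h_\pm+v_\pm(0)\Phi_{\omega\pm\gamma},\qquad [Zv(0)]_\pm=f_\pm+(\Phi_{\omega\pm\gamma},h_\pm).$$

The first term of $v_\pm$ has norm at most $\|h_\pm\|/\kappa$. By property 3, it is therefore enough to prove

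$$\|WZ^{-1}W\|\lesssim1,\qquad W=\operatorname{diag}(\sigma+|\operatorname{Im}\zeta_\pm|)^{1/2}. \tag{16}$$

For bounded $\tau$ away from $\mathcal Z\cup\{0\}$, this holds because $|\hat Y|$ is bounded below.

For $\tau\to+\infty$, we have $|\zeta_+|\sim2\sqrt\tau$ and $|\operatorname{Im}\zeta_+|\lesssim\kappa$. Properties 1 and 2 give $|\operatorname{Im}\zeta_-|\gtrsim\sigma$. Put $J=\zeta_+-G_1$ and $S=\zeta_--G_1-K^2/J$. Then

$$|\operatorname{Im}S|\ge\tfrac12|\operatorname{Im}\zeta_-|,\qquad Z^{-1}=\begin{pmatrix}J^{-1}&0\\0&0\end{pmatrix}+\frac1S\begin{pmatrix}K^2/J^2&K/J\\K/J&1\end{pmatrix}, \tag{17}$$

which proves (16). The case $\tau\to-\infty$ is symmetric.

By (S) and the same bounds, the solution is analytic and bounded for $\operatorname{Im}\gamma\le-\kappa$. The solution operator is therefore causal.

Now restore $V$, extending $V_\pm$ by constants outside the time interval. Split the operator $\sigma^{-1/2}V\sigma^{-1/2}$ into blocks according to $U$ and its complement. The blocks that involve the complement have norm $O(\kappa^{-1/2}\sup|V|)=O(\sqrt c)$.

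For the remaining block, mollify $V_\pm$ with a fixed kernel whose Fourier support is narrower than $\operatorname{dist}(U,U+\Omega)$. The mollified part contributes nothing, and the remainder contributes $O(\kappa^{-1}\sup|\dot V_\pm|)=O(c)$.

Thus, by (15) and Plancherel's theorem, $V$ is absorbed by a causal Neumann series. Since $\sigma\ge\kappa$, and the weight $e^{-\kappa t}$ varies by a bounded factor on the interval, (14) follows.

*Step 2: the field at the impurity.* We seek $\psi(0,t)=e^{i\theta}Q$ as a formal series,

$$Q=A(w)\Big[1+z+\rho(w)\bar z+\sum_{j+l\ge2}c_{jl}(w)z^j\bar z^l\Big],$$

$$\dot\theta=w,\qquad\dot z=z\Big[i\Omega(w)+\sum_{j\ge1}\Lambda_j(w)|z|^{2j}\Big],\qquad\dot w=\sum_{j\ge1}M_j(w)|z|^{2j}, \tag{18}$$

with real $M_j$. On the harmonic $k=j-l$, the operator $D=w-i\,d/dt$ equals $\omega+k\Omega$ plus terms that raise the degree in $(z,\bar z,w-\omega)$. By (N2), we can define $\zeta(D)$ through the Taylor series of $\zeta$ at $\omega+k\Omega-i0$. We solve

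$$\zeta(D)Q=G(|Q|^2)Q$$

degree by degree in $(z,\bar z)$. There are three cases.

- For $|k|\ge2$, the new coefficients of the harmonics $\pm k$ are multiplied by the invertible matrix $Z(k\Omega)$.
- For $k=\pm1$, the matrix $Z(\Omega)$ has rank one. The unknown $\Lambda_j$ enters the solvability condition as $-i\mathcal N\Lambda_j$, which determines it.
- For $k=0$, the unknowns enter as $-2KA\operatorname{Re}c_{jj}-iM_j(\zeta'A'+\zeta''A/2)$. The last bracket equals $P'/(2A)\ne0$, so a real $c_{jj}$ and $M_j$ are determined.

At degree two, the zeroth harmonic has a real source, so $M_1=0$. The second harmonics give (11), with $c_{20}=c_+$ and $c_{02}=\bar c_-$. At degree three, the solvability condition is

$$-i\mathcal N\Lambda_1=2K[(1+2\rho)c_++(\rho^2+2\rho)c_-]+\text{real terms}.$$

The right side of (11) is real, so the first term equals $2\,\overline{Z(2\Omega)\mathbf c}\cdot\mathbf c$, where $\mathbf c=(c_+,c_-)$. Taking imaginary parts gives $\operatorname{Re}\Lambda_1=\Gamma$.

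Truncate all series at a high order. Since $\Gamma>0$ and $M_1=0$, the equation for $w$ as a function of $|z|^2$ is regular at $z=0$. Hence (18) has a solution for large negative $t$ on which $\varepsilon=|z|$ satisfies

$$\dot\varepsilon=\Gamma\varepsilon^3+O(\varepsilon^5),\qquad\varepsilon^2\sim(2\Gamma|t|)^{-1},\qquad w-\omega=O(\varepsilon^2). \tag{19}$$

*Step 3: an approximate solution.* The source $e^{i\theta}G(|Q|^2)Q$ is a finite sum of terms $e^{ist}a(t)$ with $s=\omega+k\Omega$. Each obeys $|a^{(j)}|\lesssim|t|^{-q-j}$ for all $j$, with some $q\ge|k|/2$. In the spectral representation of $H$, the response to one such term is the oscillatory integral

$$ie^{ist}\int_0^\infty e^{-i(\lambda+s)t'}a(t-t')\,dt' .$$

Away from $\lambda=-s$, we integrate by parts repeatedly. The point $\lambda=-s$ belongs to the spectrum only if $|k|\ge2$, and by (N2) the spectral density is smooth there. With a smooth cutoff near this point, the response has $H^1$ norm $O(\|a\|_{L^2(-\infty,t)})=O(\varepsilon)$. Its value at $x=0$ and its pairing with $u_1$ are integrals of $a(t-t')$ against rapidly decreasing kernels, so they are $O(\varepsilon^2)$. Taylor expansion of $a$ shows that the total value at $x=0$ is

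$$e^{ist}\sum_{j<j_0}\frac{g^{(j)}(s-i0)}{j!}(-i\partial_t)^ja+O(|t|^{-q-j_0})$$

for every $j_0$.

Let $\Psi$ be the sum of these responses. Because $g(D)\zeta(D)=1$, the value $\Psi(0,t)$ agrees with $e^{i\theta}Q$ to the order of truncation. For any given $n$ we can thus arrange that $\Psi$ solves (1) up to a source $\delta\cdot O(\varepsilon^{n+5})$. Its power is then $P+O(\varepsilon^{n+3})$.

From now on we fix $w=\omega$ in (4), and choose the phase by $\operatorname{Im}(\xi,u_1)=0$. The internal mode $z\Phi_{\omega+\Omega}+\rho\bar z\Phi_{\omega-\Omega}$ satisfies this constraint, so the phase of $\Psi$ changes only by $O(\varepsilon^2)$. The remainder $\xi_a$ of $\Psi$ obeys

$$\|\xi_a\|_{H^1}\lesssim\varepsilon,\qquad r_a=A(z+\rho\bar z)+O(\varepsilon^2). \tag{20}$$

The leading terms of the series do not depend on $n$. For $\varepsilon\le\varepsilon_*(n)$, the constants in (19) and (20) are therefore independent of $n$. Below, only $C_n$ depends on $n$.

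*Step 4: the exact solution.* Let $\psi(t_0)=\Psi(t_0)$, with $t_0$ large and negative. Assume that $\psi$ stays in a small fixed $H^1$ neighbourhood of the orbit, since otherwise there is nothing to prove. Consider the times for which

$$\|\xi-\xi_a\|+|r-r_a|\le\varepsilon^2. \tag{21}$$

The constraint and Eqs. (3), (4) give

$$\xi=\mathcal P\xi+\frac{2\operatorname{Re}(\xi,u)}{P'}u_1,\qquad2\operatorname{Re}(\xi,u)=\|\psi\|^2-P-\|\xi\|^2,$$

$$\vartheta\operatorname{Re}(u+\xi,u_1)=\operatorname{Re}(\xi,u)+u_1(0)\operatorname{Re}N .$$

The same relations hold for $\Psi$, up to its residual. Put $e=\mathcal P(\xi-\xi_a)$ and $[e]=\|e\|+|e(0,t)|$. Then $|\vartheta|\lesssim\varepsilon^2$, and

$$|\vartheta-\vartheta_a|+\|\xi-\xi_a-e\|_{H^1}\lesssim\varepsilon[e]+C_n\varepsilon^{n+3}.$$

Hence $e$ solves (13), where $V$ is the differential of the quadratic part of $N$ at $A(z+\rho\bar z)$, and

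$$|V_\pm|\lesssim\varepsilon,\qquad|\dot V_\pm|\lesssim\varepsilon^3,\qquad\|h\|+|f|\lesssim\varepsilon^2[e]+C_n\varepsilon^{n+3}.$$

Take a large constant $C_1$ and define

$$\varepsilon_j=\varepsilon(t_j),\qquad\kappa_j=C_1\varepsilon_j^2,\qquad t_{j+1}=t_j+1/\kappa_j,\qquad X_j^2=\kappa_j\int_{t_j}^{t_{j+1}}[e]^2dt,$$

with the last integral stopped at the current time. By (19), $1+\Gamma/(2C_1)\le\varepsilon_{j+1}/\varepsilon_j\le1.1$.

Multiply $e$ by a cutoff that rises linearly from 0 at $t_{j-1}$ to 1 at $t_j$; none is needed for $j=0$. Apply (14) with $\kappa=\kappa_j$. The terms $\varepsilon^2[e]$ are absorbed because $C_1$ is large, and we obtain

$$X_j\le C_2(X_{j-1}+C_n\varepsilon_j^{n+1}),\qquad X_{-1}=0,$$

with $C_2$ independent of $n$. Choose $n\ge6$ so that $[1+\Gamma/(2C_1)]^n\ge2C_2$, and then choose $\varepsilon_*$ small. Induction gives $X_j\le\varepsilon_j^n$.

Solutions of (13) satisfy $\frac d{dt}\|e\|^2\lesssim[e]^2+\|h\|^2+|f|^2$. Applied to the cut-off function, this gives $\|\xi-\xi_a\|\lesssim\varepsilon^{n-1}$ at every time. Consequently,

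$$|r-r_a|^2\lesssim\|\xi-\xi_a\|\,\|\xi-\xi_a\|_{H^1}\lesssim\varepsilon^{5}.$$

This improves (21), which therefore holds until $\varepsilon=\varepsilon_*$. By (20), $|r|\ge A\varepsilon_*/2$ at some instant of the last oscillation period. The distance from the orbit then exceeds a constant independent of $t_0$. The initial distance is $O(|t_0|^{-1/2})$, and the elapsed time is less than $|t_0|$. ∎

## 3. Stable localization in a lattice with one anti-waveguiding interval

We first apply the general analysis to a lattice with $\mu_n=b_n$ in every gap but one. In the remaining gap $(a,b)$, let $\mu<b$. Then $\zeta$ is negative only on $(\mu,b)$.

The simplest example is the one-gap Lamé potential, with the impurity at any position in the cell except one. More generally, the $\mu_n$ can be prescribed arbitrarily in $[a_n,b_n]$ without changing the band edges [15]. Such lattices therefore exist *for every band-gap structure and every choice of an open gap*.

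Let $\alpha\le0$ and $\beta<0$. The BR states have $\omega\in(\mu,b)$, and their intensity takes all positive values.

If $\gamma$ is real and $\omega+\gamma\notin(\mu,b)$, then $\operatorname{Re}\zeta\ge0$. The first term in (6) then has a nonnegative real part, and its modulus is at most $1/|G_0|$. On the remaining interval, $m$ is real and decreasing. Thus $m$ is bounded on the real axis, and

$$\operatorname{Re}m\ge-\frac1{\zeta'(\omega)(b-\omega)} .$$

Both bounds extend off the axis, since a function mapping a half-plane into a half-plane belongs to the Smirnov class.

In the logarithmic derivative of (2), the factor $\sqrt{s-s_0}$ and all the other gaps contribute positively to $-\zeta'/\zeta$. Therefore

$$\frac{\zeta'(\omega)}{|G_0|}>\frac1{\omega-\mu}-\frac1{2(\omega-a)}+\frac1{2(b-\omega)}\ge\frac{b-\mu}{2(\omega-\mu)(b-\omega)} .$$

Case (a) of Result A now shows that *the BR state is asymptotically stable whenever*

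$$4|\beta|I\,(\omega-\mu)\le(|\alpha|+|\beta|I)(b-\mu). \tag{22}$$

This covers all states with $|\beta|I\le|\alpha|/3$. It also covers all states with $\omega\le\mu+(b-\mu)/4$, whose power is unbounded as $\omega\to\mu$. If $\alpha\le\zeta(\mu+(b-\mu)/4)$, then *the whole family $0<I<\infty$ is asymptotically stable*.

## 4. Unstable localization in a Kronig–Penney superlattice

We now take the example of Ref. [1]: $\nu=30$ on $(0,\frac12)$, $\nu=0$ on $(\frac12,1)$, $\alpha=\frac12$ and $\beta=1$. We study the states of the first BR gap. In any gap, $\zeta=2\operatorname{sgn}\Delta\,\sqrt{\Delta^2-1}/\varphi$, where

$$\Delta=\cos\frac{k_1}2\cos\frac{k_2}2-\frac{k_1^2+k_2^2}{2k_1k_2}\sin\frac{k_1}2\sin\frac{k_2}2,$$

$$\varphi=\frac1{k_1}\sin\frac{k_1}2\cos\frac{k_2}2+\frac1{k_2}\cos\frac{k_1}2\sin\frac{k_2}2,$$

with $k_1^2=30-s$ and $k_2^2=-s$. Direct substitution gives the following rounded values.

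| $s$ | $\Delta$ | $\zeta$ | $s$ | $\Delta$ | $\zeta$ |
|---|---|---|---|---|---|
| −74 | −1.012 | not needed | −2.93 | −1.0022 | 0.34 |
| −70 | −0.984 | band | −2.9 | −1.0069 | 0.60 |
| −29 | 0.987 | band | 11 | −2.13 | negative |
| −25.3 | 1.0235 | −11.4 | 19.3 | 1.0317 | 0.38 |
| −25.1 | 1.0229 | −10.4 | 19.4 | 1.1073 | 0.71 |
| −22 | 0.975 | band | 41.5 | 75.3 | 9.9 |

By the min–max principle, gap $n$ lies in $[-\pi^2n^2,\,30-\pi^2n^2]$. The table then shows that $\mu_1<11$, that the second gap lies in $(-29,-22)$, and that $(-70,-29)$ lies in a band.

Let $\omega_j$ be the linear defect frequency in gap $j$, where there is one. Thus $\zeta(\omega_j)=\alpha$, and $\omega_0$ lies in the IR gap. We find

$$19.3<\omega_0<19.4,\qquad-2.93<\omega_1<-2.9,\qquad\omega_2<-25.3<2\omega_1-\omega_0<-25.1 .$$

Differentiating $\zeta^2$ on the first two intervals gives $3<\zeta'(\omega_0)<4$ and $7<\zeta'(\omega_1)<9$.

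*Linear spectrum.* At $I=0$ we have $Y=(\zeta_+-\alpha)(\zeta_--\alpha)$. Its positive zeros are $\Omega=\omega_0-\omega_1\in(22.2,22.4)$ and $\tau_j=\omega_1-\omega_j>\Omega$, $j\ge2$. They are simple, and both frequencies $\omega\pm\gamma$ lie in gaps.

For small $I$, we have $P'=\zeta'^2+O(I)>0$. On any bounded set the zeros stay real and simple, and no others appear. For large $|\gamma|$, the estimate (17) is uniform in small $I$. It excludes nonreal zeros and makes the real ones simple. At these zeros $\zeta_-$ is close to $\alpha$, so $\omega-\gamma$ lies in a gap.

Hence (S) holds on a maximal interval $0<I<I_*$ with $I_*>0$. On this interval each zero is confined to a fixed pair of gaps and depends analytically on $I$.

*Nonresonance.* Each of the countably many conditions in (N1) and (N2) requires that an analytic function of $I$ be nonzero. It suffices to show that none of these functions vanishes identically.

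For small $I$, we have $\Omega<\tau_2<26.2$ and $\tau_j>67$ for $j\ge3$. Zeros in distinct gaps with $j\ge3$ are more than 39 apart. This gives (N1).

For (N2), the frequencies $\omega+k\Omega$, $k\ge1$, lie in the IR gap. To treat the others, we use $\zeta(\omega)=\alpha+I$, together with the fact that $\zeta(\omega+\Omega)$ and $\zeta(\omega-\tau_j)$ equal $\alpha+2I+O(I^2)$. At $I=0$, for $k\ge1$,

$$\frac{d(\omega-k\Omega)}{dI}=\frac{k+1}{\zeta'(\omega_1)}-\frac{2k}{\zeta'(\omega_0)}<0,\qquad\frac{d(\omega-\tau_j)}{dI}=\frac2{\zeta'(\omega_j)}>0 .$$

So $\omega-k\Omega$ is neither constant nor identically equal to $\omega-\tau_j$.

*Sign of $\Gamma$.* The quantity $\mathcal N$ is the derivative of $\zeta_+-G_1-K^2/(\zeta_--G_1)$ at its simple zero $\Omega$. It equals $\zeta'(\omega_0)$ at $I=0$, so it stays positive.

The frequency $\omega+2\Omega$ lies in the IR gap and does not radiate. Since $\omega-\Omega$ stays in the second gap and $-2.93<\omega<11$,

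$$\omega-2\Omega=2(\omega-\Omega)-\omega\in(-69,-41),$$

which lies in a band. Thus $\Gamma>0$ unless $c_-=0$. From (11) and $\rho=K/[\zeta(\omega-\Omega)-G_1]$,

$$c_-=\frac{I^2}{Y(2\Omega)}\left[1+2\,\frac{\zeta(2\omega_0-\omega_1)-\alpha}{\zeta(2\omega_1-\omega_0)-\alpha}+O(I)\right].$$

By the table and monotonicity, the numerator of the fraction exceeds 9, and its denominator lies in $(-12,-10)$. The bracket is therefore negative for small $I$, and the analytic function $c_-(I)$ has only isolated zeros.

Result B now gives the conclusion. *For every $I\in(0,I_*)$ outside an at most countable set, the BR state has no growing linear mode, and yet it is orbitally unstable.* The instability of this family has no intensity threshold.

## 5. Concluding remarks

We have shown that a nonlinear impurity can support band-gap states that are asymptotically stable in the energy space, at arbitrarily large power and with infinitely many open gaps. The low-intensity states of Ref. [1] are generically not among them. The internal mode that causes their oscillatory instability at high intensity already destabilizes them at low intensity, through its second harmonic.

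Some cases remain open. We have not treated the exceptional intensities, or states that have internal modes but none with $\Gamma>0$. Also, $I_*$ marks the first degeneracy of the linear spectrum, which may occur below the oscillatory threshold. Beyond $I_*$, the hypotheses of Result B have to be checked again.
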